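\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\medskip}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bid}[1]{\overset{\text{\tiny$\leftrightarrow$}}{#1}}
\newcommand{\bic}{\bid{\omega}}
\newcommand{\deltil}{\tilde{\Delta}}
\newcommand{\PP}{\mathbb{P}}
\let\leq\leqslant
\let\geq\geqslant

\title{$(\Delta-1)$-dicolouring via acyclic transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
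Reed proved that, for large $\Delta$, a graph with maximum degree $\Delta$ and no clique on $\Delta$ vertices is $(\Delta-1)$-colourable. Harutyunyan, Kawarabayashi, Picasarri-Arrieta, and Puig i Surroca extended this to digraphs. They showed that if $\Delta$ is large and $d^+(v)\,d^-(v)\leq\Delta^2$ for each vertex $v$ of a digraph $D$, then $D$ has dichromatic number at most $\Delta-1$, provided that it contains neither a biclique on $\Delta$ vertices nor a directed triangle joined by digons to a biclique on $\Delta-2$ vertices.

We give a short proof of their theorem. All dense parts of the digraph are coloured together by a deterministic exchange argument, so their fine structure need not be analysed. The random step uses only $o(\Delta)$ colours and no concentration inequality. The Lov\'asz Local Lemma is the only result that we use without proof.
\end{abstract}

\section{Introduction}

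A bound on the clique number $\omega(G)$ of a graph $G$ can be used to improve the greedy bound $\chi(G)\leq\Delta(G)+1$ on its chromatic number. Brooks' Theorem~\cite{brooks} saves one colour when $\Delta(G)\geq3$ and $\omega(G)\leq\Delta(G)$. In 1977, Borodin and Kostochka proposed a condition for saving a second one.

\begin{conjecture}[{\sc Borodin--Kostochka}~\cite{bk}]
\label{conj:bk}
If $\Delta(G)\geq9$ and $\omega(G)<\Delta(G)$, then $\chi(G)<\Delta(G)$.
\end{conjecture}

Reed~\cite{reed99} settled the case $\Delta(G)\geq10^{14}$. This threshold was recently lowered to $5.3\cdot10^6$ by Liu, Sun, Wang, and Zeng~\cite{lswz}, and to $750$ by Chen~\cite{chen} with the help of a computer. Dvo\v{r}\'ak, Kang, and Mik\v{s}an\'ik~\cite{dkm} obtained the analogue of Reed's theorem for correspondence colouring.

\subsection*{The directed setting}

A \textbf{$k$-dicolouring} of a digraph $D$ assigns colours from $[k]=\{1,\dots,k\}$ to its vertices so that no directed cycle is monochromatic. The least $k$ for which one exists is the \textbf{dichromatic number} $\dic(D)$, introduced by Neumann-Lara~\cite{nl}. A \textbf{digon} is a directed cycle of length two, and a \textbf{biclique} is a set of vertices any two of which form a digon. We write $\bic(D)$ for the largest size of a biclique, and $\deltil(D)$ for the largest value of $\sqrt{d^+(v)\,d^-(v)}$ over the vertices $v$ of $D$. Finally, $\vec{C}_3\boxplus\bid{K}_n$ consists of a directed triangle and a biclique on $n$ further vertices, with all digons between the two. Its dichromatic number is $n+2$.

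The subject of this paper is the following theorem of Harutyunyan, Kawarabayashi, Picasarri-Arrieta, and Puig i Surroca.

\begin{restatable}[\cite{hkpp}]{theorem}{mainthm}
\label{thm:main}
For every sufficiently large integer $\Delta$, if a digraph $D$ satisfies $\deltil(D)\leq\Delta$ and $\bic(D)\leq\Delta-1$, and contains no copy of $\vec{C}_3\boxplus\bid{K}_{\Delta-2}$, then $\dic(D)\leq\Delta-1$.
\end{restatable}

Replacing the edges of a graph by digons shows that this includes Conjecture~\ref{conj:bk} for large $\Delta$. In~\cite{hkpp}, variants for two other notions of maximum degree are deduced from Theorem~\ref{thm:main}; we do not revisit those deductions. Kawarabayashi and Picasarri-Arrieta~\cite{kp} later proved that, for fixed $b$ and large $\Delta=\deltil(D)$, the inequality $\bic(D)\leq\Delta-2b$ implies $\dic(D)\leq\Delta-b$. For $b=1$, that statement leaves out the digraphs with $\bic(D)=\Delta-1$.

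\subsection*{A shorter proof}

The proof in~\cite{hkpp} splits a minimum counterexample into sparse vertices and dense parts, colours it partially at random, and finishes greedily. For the last step to succeed, every dense part needs vertices that see repeated colours. Most of the work goes into providing them. It involves reductions that add arcs to the digraph, a classification of the dense parts into five types, a study of their outside neighbours, and an application of Azuma's inequality. Talagrand's inequality is used for the sparse vertices. The undirected proofs in~\cite{reed99,dkm,chen} also rely on repeated colours at the vertices of large cliques.

We never look for a repeated colour at a vertex of a dense part, and so we need none of these steps. They are replaced by the next lemma, which allows the parts to have as many vertices as there are colours.

\begin{restatable}[{\sc Strong Dicolouring Lemma}]{lemma}{stronglemma}
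\label{lem:strong}
Let $d\geq1$ and $q\geq8d$ be integers. Suppose that the vertex set of a digraph $D$ is partitioned into parts of size at most $q$, and that every vertex has at most $d$ out-neighbours outside its own part. Then $\dic(D)\leq q$.
\end{restatable}

Here is the plan. Let $k=\Delta-1$. Each dense part of a minimum counterexample is $k$-dicolourable on its own, and contracting its colour classes turns it into a biclique of size at most $k$, which we call a block. We spend $t=o(k)$ colours, one per round, on a random partial dicolouring that creates repetitions around every vertex outside the blocks. Next, we enlarge each of these $t$ colour classes so that it meets every block with more than $k-t$ vertices. Lemma~\ref{lem:strong} then finishes all blocks with the other $k-t$ colours, and the remaining vertices are coloured greedily. We make no attempt to obtain a good threshold on $\Delta$.

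Several ingredients come from earlier work. The division into sparse and dense vertices, combined with the Local Lemma, is due to Reed~\cite{reed98,reed99}. Molloy and Reed~\cite{mr} contract the colour classes of dense sets, and separate vertices that have many neighbours in the same clique; we use both devices. Lemma~\ref{lem:dense} is close to a step of~\cite{hkpp}, and our rule for resolving conflicts in a random round extends the one used there. Lemma~\ref{lem:strong} is a directed form of the linear bound on the strong chromatic number (see Haxell~\cite{haxell}), and its proof adapts the exchange argument of Aharoni, Berger, and Ziv~\cite{abz}. The closest precedent for our approach is due to Rabern~\cite{rabern}, who used that argument to prove Conjecture~\ref{conj:bk} when \emph{every} vertex lies in a clique of size at least $\frac23\Delta+2$. The main new point here is the division of the colours into two sets, which lets the exchange argument work in the presence of sparse vertices.

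\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation and states the Local Lemma. Lemma~\ref{lem:strong} is proved in Section~\ref{sec:strong}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation on digraphs}

Digraphs are finite, with no loops and no parallel arcs. The sets of out- and in-neighbours of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. A set of vertices is \textbf{acyclic} if it contains no directed cycle. Two distinct vertices that do not form a digon are a \textbf{loose pair}; such a pair is acyclic.

A \textbf{partial dicolouring} is a dicolouring of an induced subdigraph. We shall extend partial dicolourings in the following way, often without comment.

\begin{observation}
\label{obs:extend}
Let $P$ and $Q$ be disjoint acyclic sets. If there is no arc from $P$ to $Q$, then $P\cup Q$ is acyclic. Thus an acyclic set of uncoloured vertices may receive any one colour that appears on none of their out-neighbours, or any one colour that appears on none of their in-neighbours.
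\end{observation}

Indeed, a directed cycle in $P\cup Q$ that meets both sets has arcs between them in both directions.

Given a partial dicolouring, the \textbf{saving} of a vertex $v$ is the number of coloured vertices in $N^+(v)$ minus the number of distinct colours on them. Colouring more vertices never decreases a saving.

\subsection{The Local Lemma}

\begin{lemma}[{\sc Lov\'asz Local Lemma}~\cite{el}]
\label{lem:lll}
Consider finitely many events, each of probability at most $p$, and each mutually independent of a family containing all but at most $b$ of the others. If $ep(b+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

\section{Acyclic transversals and strong dicolourings}
\label{sec:strong}

A \textbf{transversal} of a family of disjoint sets is a set formed by picking one element from each of them. Acyclic transversals were studied by Aharoni, Berger, and Kfir~\cite{abk}, and we claim no novelty for the next statement. We prove it by the counting method of Rosenfeld~\cite{rosenfeld}, which Wanless and Wood~\cite{ww} applied to independent transversals.

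\begin{lemma}
\label{lem:transversal}
Let $d\geq1$ be an integer, and let $U_1,\dots,U_m$ be disjoint sets of vertices of a digraph, each of size at least $6d$. If every vertex of every $U_i$ has at most $d$ out-neighbours in $\bigcup_{j\neq i}U_j$, then $U_1,\dots,U_m$ have an acyclic transversal.
\end{lemma}
\begin{proof}
We may assume that every $U_i$ has size exactly $6d$. For $J\subseteq[m]$, let $a(J)$ count the acyclic transversals of $(U_j)_{j\in J}$. As $a(\varnothing)=1$, it suffices to prove, by induction on $|J|$, that $a(J)\geq3d\cdot a(J')$ whenever $i\in J$ and $J'=J\setminus\{i\}$.

There are $6d\cdot a(J')$ transversals $T$ of $(U_j)_{j\in J}$ for which $T\setminus U_i$ is acyclic. If such a $T$ is not acyclic, it contains a directed cycle $C$ through one vertex of $U_i$ and one vertex of each $U_j$ with $j\in L$, for some non-empty $L\subseteq J'$. For each value $\ell$ of $|L|$, there are at most $6d\cdot d^\ell$ such cycles. A given $C$ lies in at most $a(J'\setminus L)$ of the transversals $T$, and $a(J'\setminus L)\leq(3d)^{-\ell}a(J')$ by induction. Hence
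\[
a(J)\geq6d\cdot a(J')\Big(1-\sum_{\ell\geq1}3^{-\ell}\Big)=3d\cdot a(J').\qedhere
\]
\end{proof}

We can now prove Lemma~\ref{lem:strong}.

\stronglemma*
\begin{proof}
We find a $q$-dicolouring in which no colour is used twice in a part. Arcs inside a part cannot be monochromatic in such a colouring, so we delete them. We also add isolated vertices until every part has size $q$.

Among the partial $q$-dicolourings that use no colour twice in a part, choose one, $\varphi$, with as many coloured vertices as possible. Suppose that a vertex $v$ is uncoloured. Some colour $c$ is then missing from the part of $v$. Let $z_1,\dots,z_m$ be the vertices of colour $c$. Obtain $U_i$ from the part of $z_i$ by discarding the out-neighbours of $v$, and the vertices whose colour appears on $N^+(z_i)$. Then $|U_i|\geq q-2d\geq6d$, so Lemma~\ref{lem:transversal} gives an acyclic transversal $T=\{u_1,\dots,u_m\}$ with $u_i\in U_i$.

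For every $i$, swap the colours of $u_i$ and $z_i$; if $u_i$ was uncoloured, then $z_i$ becomes uncoloured. Give colour $c$ to $v$. The class of $c$ is now $T\cup\{v\}$, which is acyclic because $v$ has no out-neighbour in $T$. The vertices that enter the class of another colour $c'$ form a subset of the acyclic set $\{z_1,\dots,z_m\}$, and have no out-neighbour in $\varphi^{-1}(c')$. By Observation~\ref{obs:extend}, this class remains acyclic too. No colour is used twice in a part, and one more vertex is coloured, contrary to the choice of $\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We recall the statement to be proved.

\mainthm*

Put $k=\Delta-1$. All inequalities below are asserted for $k$ larger than an absolute constant. Suppose that $D$ is a counterexample with as few vertices as possible. The hypotheses pass to induced subdigraphs, so every proper induced subdigraph of $D$ is $k$-dicolourable, while $D$ is not.

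\subsection{Structure of a minimum counterexample}

\begin{lemma}
\label{lem:degrees}
Every vertex $v$ of $D$ satisfies $d^+(v)+d^-(v)\leq2k+2$, and both $d^+(v)$ and $d^-(v)$ lie between $k$ and $k+2$.
\end{lemma}
\begin{proof}
Both degrees are at least $k$, since otherwise a $k$-dicolouring of $D-v$ would extend to $v$. If their sum were at least $2k+3$, their product would be at least $k(k+3)>(k+1)^2=\Delta^2$. The bound $k+2$ follows.
\end{proof}

The next lemma is the only place where $\vec{C}_3\boxplus\bid{K}_{\Delta-2}$ plays a role.

\begin{lemma}
\label{lem:order}
The digraph $D$ has at least $k+5$ vertices.
\end{lemma}
\begin{proof}
Suppose that $D$ has $k+s$ vertices with $1\leq s\leq4$, and let $H$ be the graph on $V(D)$ whose edges are the loose pairs. A matching of size $s$ in $H$ would give a $k$-dicolouring of $D$, so there is none. If $s=1$, this makes $V(D)$ a biclique of size $k+1$, which is excluded.

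If $s=2$, the edges of $H$ have a common vertex or form a triangle. In the first case, deleting that vertex leaves a biclique of size $k+1$. In the second, the three vertices of the triangle either are acyclic, in which case $\dic(D)\leq k$, or induce $\vec{C}_3$, in which case $D=\vec{C}_3\boxplus\bid{K}_{k-1}$. All of these are excluded.

If $s\geq3$, then $H$ has no isolated vertex, by Lemma~\ref{lem:degrees}. The at most six ends of a maximal matching cover all edges of $H$, so one of them, $x$, has at least seven neighbours in $H$. A $k$-dicolouring of $D-x$ must use all $k$ colours. As it colours at most $k+3$ vertices, at most six of them lie in classes of size two or more. Hence some neighbour $y$ of $x$ in $H$ is alone in its class. Giving $x$ the colour of $y$ yields a $k$-dicolouring of $D$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:dense}
Let $X\subseteq V(D)$ have size at most $1.02k$, and suppose that every vertex of $X$ has at least $0.99k$ out-neighbours in $X$. Then $X$ does not contain three disjoint loose pairs. In particular, $X$ contains a biclique of size at least $|X|-4$.
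\end{lemma}
\begin{proof}
Suppose that there are three such pairs, and let $Z$ be the set of common out-neighbours in $X$ of their six vertices. Then $|X\setminus Z|\leq6\cdot0.03k$, so every vertex of $X$ has at least $0.8k$ out-neighbours in $Z$, and at most $0.2k+2$ outside $Z$.

Take a $k$-dicolouring of $D-X$. While $Z$ is uncoloured, we can give each of the three pairs in turn a single colour that is absent from the out-neighbourhoods of both its vertices. We then colour the rest of $X\setminus Z$ greedily, again avoiding the colours of out-neighbours. Every vertex of $Z$ has the three pairs in its in-neighbourhood, on which at most $(k+2)-3$ colours can therefore ever appear. So $Z$ can be coloured greedily as well, a contradiction.

For the last assertion, delete from $X$ a maximal family of disjoint loose pairs.
\end{proof}

We now construct the blocks. Let $K_1,\dots,K_m$ be a maximal, possibly empty, family of disjoint bicliques of size at least $0.997k$, and let
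\[
X_i=\{v\in V(D):|N^+(v)\cap K_i|\geq0.99k\},\qquad S=V(D)\setminus(X_1\cup\dots\cup X_m).
\]
Then $K_i\subseteq X_i$, and the sets $X_i$ are disjoint because out-degrees are at most $k+2$. Counting the arcs with head in $K_i$ gives $0.99k\,|X_i|\leq k(k+2)$, so Lemma~\ref{lem:dense} applies to $X_i$. As $\bic(D)\leq k$, we get $|X_i|\leq k+4$. By Lemma~\ref{lem:order}, $X_i\neq V(D)$, and hence $\dic(D[X_i])\leq k$.

For each $i$, fix a dicolouring of $D[X_i]$ with the least number of colours. Any two vertices of a class form a loose pair. By Lemma~\ref{lem:dense}, every class thus has at most five vertices, and at most two classes in $X_i$ have more than one. Let $D^*$ be obtained from $D$ by contracting each of these classes, for every $i$, to a single vertex, and discarding loops and repeated arcs. The image of $X_i$ in $D^*$ is a \textbf{block}. A vertex of $D^*$ is \textbf{merged} if it comes from a class of size at least two, and \textbf{ordinary} otherwise. In- and out-degrees in $D^*$ are at most $k+2$ at ordinary vertices, and at most $5(k+2)$ at merged ones.

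The contracted classes are acyclic, so each directed cycle of $D$ projects to a closed walk of positive length in $D^*$. Every dicolouring of $D^*$ therefore lifts to a dicolouring of $D$. \emph{It remains to show that $\dic(D^*)\leq k$.} From now on, neighbourhoods, degrees, and loose pairs refer to $D^*$ unless stated otherwise.

\begin{lemma}
\label{lem:blocks}
Every block $B$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{b:size} $B$ is a biclique with at most two merged vertices, and $0.997k\leq|B|\leq k$.
\item\label{b:ordinary} An ordinary vertex of $B$ has at most $k+3-|B|$ out-neighbours, and at most $k+3-|B|$ in-neighbours, outside $B$.
\item\label{b:out} Every vertex of $B$ has at most $0.1k$ out-neighbours outside $B$.
\item\label{b:in} Every vertex outside $B$ has at most $0.994k$ out-neighbours in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
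Let $B$ be the image of $X_i$. Since the number of classes is minimum, the union of any two contains a directed cycle, so there are arcs between them in both directions. The vertices of $K_i$ lie in distinct classes. This gives~\ref{b:size}, and~\ref{b:ordinary} follows. In $D$, a vertex of $X_i$ has at most $0.01k+2$ out-neighbours outside $X_i$, and classes have size at most five, which gives~\ref{b:out}. For a vertex of another block, \ref{b:in} follows from~\ref{b:out}. A vertex of $S$ has at most $0.99k+|X_i\setminus K_i|\leq0.993k+4$ out-neighbours in $X_i$, which completes the proof of~\ref{b:in}.
\end{proof}

\begin{lemma}
\label{lem:sparse}
If $v\in S$ and $d^+(v)\geq k$, then $N^+(v)$ contains at least $10^{-7}k^2$ loose pairs.
\end{lemma}
\begin{proof}
Suppose not, and let $Y$ consist of the vertices of $N^+(v)$ that lie in at most $0.001k$ of these pairs. Then $|N^+(v)\setminus Y|\leq0.0002k$. Hence $0.9998k\leq|Y|\leq k+2$, and every vertex of $Y$ has at least $0.998k$ out-neighbours in $Y$.

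If $Y\subseteq S$, then $Y$ is unaffected by the contraction, and Lemma~\ref{lem:dense} finds in it a biclique of $D$ of size at least $0.997k$. This contradicts the maximality of $K_1,\dots,K_m$. So $Y$ meets a block $B$. By Lemma~\ref{lem:blocks}\ref{b:out}, applied to any vertex of $Y\cap B$, we have $|Y\cap B|\geq0.898k$. Thus $Y\cap B$ contains an ordinary vertex, and this vertex has at most $0.003k+3$ out-neighbours outside $B$. It follows that $|Y\cap B|\geq0.995k-3$. Since $Y\subseteq N^+(v)$, this contradicts Lemma~\ref{lem:blocks}\ref{b:in}.
\end{proof}

\subsection{The probabilistic analysis}

Let $t=3\lceil k^{1/5}\rceil$, and call a block \textbf{tight} if it has more than $k-t$ vertices. By Lemma~\ref{lem:blocks}\ref{b:ordinary}, an ordinary vertex of a tight block has at most $t+2$ out-neighbours and at most $t+2$ in-neighbours outside that block.

\begin{lemma}
\label{lem:random}
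There is a partial $t$-dicolouring of $D^*$, with colour classes $I_1,\dots,I_t$, such that:
\begin{enumerate}[label=\rm(\alph*)]
\item\label{r:saving} every $v\in S$ with $d^+(v)\geq k$ has saving at least $3$; and
\item\label{r:room} for every tight block $B$ and every $c\in[t]$, at most $0.995k$ vertices of $B$ have an in-neighbour in $I_c\setminus B$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $k(t+2)+10(k+2)\leq2tk$ arcs enter a tight block $B$. Call a vertex outside $B$ \textbf{heavy} for $B$ if it has at least $k^{2/3}$ out-neighbours in $B$. Two distinct vertices are \textbf{rivals} if they are heavy for the same tight block. A vertex is heavy for at most $6k^{1/3}$ tight blocks, and each tight block has at most $2tk^{1/3}$ heavy vertices. So every vertex has at most $12tk^{2/3}=o(k)$ rivals. Let $G$ be the graph on $V(D^*)$ in which two vertices are adjacent if they are rivals or are joined by an arc. Its maximum degree is at most $11k$.

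We run rounds $1,\dots,t$. In each round, each vertex, coloured or not, is \textbf{active} with probability $1/k$, all these choices being independent. In round $c$, an uncoloured active vertex receives colour $c$ unless
\begin{itemize}
\item it has an active rival, or
\item it has both an active in-neighbour and an active out-neighbour (possibly the same vertex).
\end{itemize}
Each colour class $I_c$ is then acyclic and contains no two rivals.

For $v\in S$ with $d^+(v)\geq k$, let $A_v$ be the event that the final saving of $v$ is at most $2$. For a tight block $B$, let $F_B$ be the event that, in some round, at least $r=\lceil k^{1/4}\rceil$ active vertices outside $B$ have an out-neighbour in $B$.

\begin{claim}
\label{claim:A}
$\PP(A_v)\leq k^{-6}$.
\end{claim}
\begin{proofclaim}
Condition on any outcome of the rounds before round $c$ in which the saving of $v$ is at most $2$. At most $t+2$ vertices of $N^+(v)$ are then coloured. Only $o(k^2)$ pairs in $N^+(v)$ contain a coloured vertex or consist of rivals. By Lemma~\ref{lem:sparse}, $N^+(v)$ therefore contains at least $10^{-8}k^2$ loose pairs $\{x,y\}$ of uncoloured vertices that are not rivals.

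For such a pair, consider the event that $x$ and $y$ are the only vertices of $N^+(v)\cup N_G(x)\cup N_G(y)$ that are active in round $c$. This set has at most $24k$ vertices, so the event has probability at least $k^{-2}(1-1/k)^{24k}\geq e^{-25}k^{-2}$. When it occurs, both $x$ and $y$ receive the new colour $c$, and the saving of $v$ increases. These events are disjoint for distinct pairs. Hence the saving increases in round $c$ with conditional probability at least $\alpha=10^{-8}e^{-25}$.

Split the rounds into three intervals of length $t/3$. If $A_v$ occurs, then in one of these intervals the saving is at most $2$ and never increases. Thus $\PP(A_v)\leq3(1-\alpha)^{t/3}\leq k^{-6}$.
\end{proofclaim}

\begin{claim}
\label{claim:F}
$\PP(F_B)\leq k^{-6}$.
\end{claim}
\begin{proofclaim}
At most $2tk$ vertices outside $B$ have an out-neighbour in $B$. Since $t=o(r)$, the union bound gives $\PP(F_B)\leq t\binom{2tk}{r}k^{-r}\leq t(2et/r)^r\leq t\,2^{-r}\leq k^{-6}$.
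\end{proofclaim}

Attach $A_v$ to $v$, and $F_B$ to any one vertex of $B$. Distinct events are attached to distinct vertices, and each event is determined by the choices made within distance $2$ of its vertex in $G$. So each is mutually independent of the family of events attached at distance more than $4$, which omits at most $(11k)^5$ events. By Claims~\ref{claim:A} and~\ref{claim:F} and Lemma~\ref{lem:lll}, some outcome avoids all the events.

This outcome satisfies~\ref{r:saving}. For~\ref{r:room}, at most $k^{1/4}$ vertices of $I_c\setminus B$ have an out-neighbour in $B$, and at most one of them is heavy for $B$. By Lemma~\ref{lem:blocks}\ref{b:in}, together they have at most $0.994k+k^{1/4}k^{2/3}\leq0.995k$ out-neighbours in $B$.
\end{proof}

\subsection{Completing the dicolouring}

We extend the partial dicolouring given by Lemma~\ref{lem:random} in three steps.

\paragraph{Step 1: every tight block receives all the colours $1,\dots,t$.}
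Treat $c=1,\dots,t$ in turn. For each tight block $B$ disjoint from $I_c$, let $U_B$ be the set of ordinary vertices of $B$ that are still uncoloured and have no in-neighbour in $I_c$. As $B$ is a biclique, at most $t$ of its vertices are coloured. By Lemma~\ref{lem:random}\ref{r:room},
\[
|U_B|\geq(k-t)-2-t-0.995k\geq6(t+2).
\]
Every vertex of $U_B$ has at most $t+2$ out-neighbours outside $B$, so the sets $U_B$ have an acyclic transversal $T$ by Lemma~\ref{lem:transversal}. There is no arc from $I_c$ to $T$, and so we may give colour $c$ to all of $T$.

\paragraph{Step 2: the rest of the blocks.}
Every block, tight or not, now has at most $k-t$ uncoloured vertices. Consider the digraph induced by the uncoloured vertices of all blocks, partitioned according to the blocks. By Lemma~\ref{lem:blocks}\ref{b:out}, we can apply Lemma~\ref{lem:strong} to it with $d=\lfloor0.1k\rfloor$ and $q=k-t$. We dicolour it with the unused colours $t+1,\dots,k$.

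\paragraph{Step 3: the rest of $S$.}
An uncoloured vertex $v\in S$ either has $d^+(v)<k$, or has $d^+(v)\leq k+2$ and saving at least $3$. In both cases, at most $k-1$ colours ever appear on $N^+(v)$. We can therefore colour these vertices one at a time.

\medskip
This gives a $k$-dicolouring of $D^*$, and hence one of $D$. The contradiction proves Theorem~\ref{thm:main}.\qed

\end{document}
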